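\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
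\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\overline{\mathcal{P}}}
\newcommand{\cQ}{\overline{\mathcal{Q}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\FM}{\mathscr{FM}}
\newcommand{\sky}{\underline{\mathbb{C}}}

\title[A Short Proof of the Fractional Hecke Eigenproperty]{A Short Proof of the Fractional Hecke Eigenproperty: the case $(\SL_n,\PGL_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruan and Shu proved that, over the elliptic locus, the Fourier-Mukai transforms of the skyscraper sheaves at an orbifold point of the $\PGL_n$-Hitchin system satisfy a fibrewise form of the fractional Hecke eigenproperty of Frenkel and Witten. We give a short proof of their theorem in the same generality. The theorem of the square descends to the $\PGL_n$-fibre because that fibre is a quotient by an abelian variety, and the problem becomes the computation of a character on a single line. Their description of the supports of the transforms follows as well.
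\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Dual Hitchin Fibrations}\hfill

Fix a smooth projective complex curve $C$ of genus $g>1$ and a line bundle $D$ on it, either canonical or of degree greater than $2g-2$. The moduli spaces of $D$-twisted Higgs bundles for $\SL_n$ and $\PGL_n$ are fibred over a common base, whose points are spectral covers $\pi:X\to C$ of degree $n$. The elliptic locus is the part of the base where $X$ is integral. There the spectral correspondence \cite{BNR} identifies the $\SL_n$-fibre with the compactified Prym variety $\bar P$ of $\pi$. The $\PGL_n$-fibre, in the neutral component, is the stack $[\bar P/\Gamma]$, where $\Gamma$ is the $n$-torsion of the Jacobian $J_C$.

For smooth $X$ these fibres are dual abelian varieties \cite{HT,DP}. For integral $X$, Arinkin \cite{Ari} constructed a Poincar\'e sheaf for the compactified Jacobian $\bar J$ of $X$. From it, Franco-Hanson-Ruano \cite{FHR} and Groechenig-Shen \cite{GS} obtained a Fourier-Mukai equivalence
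$$
\FM:\mathcal{D}([\bar P/\Gamma])\longrightarrow\mathcal{D}(\bar P).
$$
We will need the definition of this functor, but not the fact that it is an equivalence.

\subsection*{Reducible Fibres and Orbifold Points}\hfill

Let $\tilde X$ be the normalisation of $X$, and let $K\subset\Gamma$ be the kernel of the pullback $J_C\to J_{\tilde X}$. Its character group $K^\vee$ appears in two ways. It is the Galois group of an \'etale covering $C_K\to C$ through which $\tilde X\to C$ factors. By Hausel-Pauly \cite{HP}, it also labels the connected components $P_\kappa$ of the Prym variety $P\subset\bar P$, whose closures are the irreducible components of $\bar P$.

On the dual side, a point $x$ of $[\bar P/\Gamma]$ with automorphism group $H$ carries one skyscraper sheaf $\sky_x(\xi)$ for each $\xi\in H^\vee$. Its mirror $\bA_x(\xi)=\FM(\sky_x(\xi))$ is a torsion-free sheaf on $\bar P$. The direct sum of these mirrors is the restriction $\bA_x$ of the Poincar\'e sheaf to $\bar P\times\{x\}$.

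\subsection*{Fractional Hecke Eigenproperty}\hfill

Tensoring with a vector bundle on $[\bar P/\Gamma]$ mixes the sheaves $\sky_x(\xi)$ according to the action of $H$ on the fibre at $x$. Frenkel and Witten \cite{FW} inferred that Hecke operators should mix the mirrors by the same rule, and called such objects fractional Hecke eigensheaves. Ruan and Shu \cite{RS} proved a fibrewise version of this prediction, in which the Hecke operators are the translations
$$
T_{p_1,p_2}:\bar P\longrightarrow\bar P,\qquad F\longmapsto F\otimes\cO_X(p_1-p_2),
$$
for smooth points $p_1,p_2\in X$ with $\pi(p_1)=\pi(p_2)$.

Their proof first determines the support of $\bA_x(\xi)$. To do so they identify the fixed locus of $H$ with the compactified Prym variety of a second spectral curve, compute the torsion part of the Picard functor of its quotient stack, and compare the Poincar\'e sheaves of the two curves. A computation with the Weil pairing then shows how $T_{p_1,p_2}$ permutes the components. Finally, the derived equivalence and the Krull-Schmidt theorem allow the summands to be recognised from their supports.

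We know of no other proof in the literature. In related work, Larsen \cite{Lar} and Wen \cite{Wen} study the same kernel along the fixed loci, with a view to the perverse filtration. They use the comparison between a nodal curve and its normalisation from \cite{FHHO}.

\subsection*{Main Results}\hfill

Our purpose is to prove the main theorem of \cite{RS} directly. In the introduction of that article the character $\chi$ below is specified by a component of $P$, and in \cite[Theorem 7.2.2]{RS} by a covering transformation. We obtain both forms.

\begin{ThmA}[Ruan-Shu; Theorem \ref{Thm-FHEP}]\label{Thm-A}
Let $\pi:X\to C$ be an integral spectral cover, and let $p_1,p_2$ be smooth points of $X$ with the same image in $C$. Let $\chi\in K^\vee$ be the covering transformation of $C_K$ that takes the image of $p_1$ to the image of $p_2$. Then $\cO_X(p_1-p_2)\in P_{\chi^{-1}}$. For every point $x$ of $[\bar P/\Gamma]$, the group $H=\Aut(x)$ lies in $K$, and the torsion-free sheaves $\bA_x$ and $\bA_x(\xi)$ satisfy:
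\begin{itemize}
\item[(i)] $T_{p_1,p_2}^*\bA_x\cong\bA_x$;
\item[(ii)] $T_{p_1,p_2}^*\bA_x(\xi)\cong\bA_x(\xi\otimes\Res^K_H\chi)$ for all $\xi\in H^\vee$.
\end{itemize}
\end{ThmA}

We deduce it from a statement about all complexes. Let $W$ be the line bundle on $[\bar P/\Gamma]$ whose fibre at a sheaf $F$ is $\Hom(F|_{p_1},F|_{p_2})$; see \S\ref{SS-W}.

\begin{ThmA}[Theorem \ref{Thm-Intertwine}]\label{Thm-B}
There is an isomorphism of functors $T_{p_1,p_2}^*\circ\FM\cong\FM\circ(W\otimes-)$.
\end{ThmA}

The principle behind this is well known. It goes back to Mukai \cite[\S 3]{Muk} for abelian varieties, and for $\bar J$ it is Arinkin's theorem of the square. Compatibilities between Hecke and tensorisation operators are proved in \cite{DP} over the smooth locus, and in \cite[\S 3]{Tod} for Arinkin's kernel for $\GL_2$. What matters here is that the isomorphism holds on the stack, where it remembers the automorphism groups.

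The supports are no longer needed for Theorem \ref{Thm-A}, but the same lemmas determine them. This recovers \cite[Theorem 7.1.2]{RS}.

\begin{ThmA}[Ruan-Shu; Theorem \ref{Thm-Supp}]\label{Thm-C}
The support of $\bA_x(\xi)$ is the union of the closures of those $P_\kappa$ for which $\Res^K_H\kappa=\xi$.
\end{ThmA}

\subsection*{Organisation of the article and the strategy of the proof}\hfill

Section \ref{Sec-P} fixes the objects that occur in the statements and proves a rigidity lemma. Section \ref{Sec-FM} defines $\FM$. The proofs of the three theorems are in Section \ref{Sec-FHEP}.

The argument has two steps. The theorem of the square gives an isomorphism of kernels as in Theorem \ref{Thm-B}, but without the action of $\Gamma$. An isomorphism between $\Gamma$-equivariant sheaves need not be equivariant, and a discrepancy by a character would change the answer in (ii). The first step removes this difficulty by writing $[\bar P/\Gamma]$ as $[\bar J/J_C]$. Since $J_C$ has only constant functions, \emph{every} morphism between $J_C$-equivariant sheaves is equivariant.

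The second step finds the action of $H$ on the line $W|_x$. An element $h\in H$, viewed as a line bundle on $C$, acquires a nowhere vanishing section $s$ on $\tilde X$. It acts on $W|_x$ by the ratio $s(p_1)/s(p_2)$, and this ratio is $\chi(h)$.

The one deep result that we quote is Arinkin's (Theorem \ref{Thm-Ari}), without which the theorem cannot be stated. It concerns the curve $X$ alone, and involves none of $C$, $\Gamma$ or $K$.

\subsection*{Notations}\hfill

We work over $\mathbb{C}$, points are closed, and $\mathcal{D}(-)$ is the bounded coherent derived category. The fibre of a sheaf $F$ at a point $y$ is $F|_y$. The line bundle on $C$ given by $h\in J_C$ is $L_h$, and $J_C$ is written multiplicatively. If $f$ is a finite map of curves, $f^\vee$ is the pullback map between Jacobians. If a morphism $f:Y\to Z$ is invariant under a group and $M$ is a line bundle on $Z$, the group acts on the sections of $f^*M$ by $(\gamma s)(y)=s(\gamma^{-1}y)$.

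\section{Preliminaries}\label{Sec-P}

\subsection{Jacobians and Prym Varieties}\label{SS-Prym}\hfill

From now on $X$ is any integral projective curve with planar singularities, and $\pi:X\to C$ is finite of degree $n$. Write $\nu:\tilde X\to X$ for the normalisation and $\tilde\pi=\pi\circ\nu$. These hypotheses hold for integral spectral covers, and also for $\tilde\pi$ in place of $\pi$. Smooth points of $X$ are regarded as points of $\tilde X$ too.

The moduli space $\bar J$ of torsion-free sheaves of rank one and degree zero on $X$ is an integral projective variety \cite{AIK}, and the line bundles form an open subset $J$. Choose a universal sheaf $\cU$ on $X\times\bar J$. For a smooth point $p$, its restriction $\cU_p$ to $\{p\}\times\bar J$ is a line bundle. The determinant of the vector bundle $\cE=(\pi\times\Id)_*\cU$ defines the norm map
$$
\Nm:\bar J\longrightarrow J_C,\qquad F\longmapsto\det(\pi_*F)\otimes\det(\pi_*\cO_X)^{-1}.
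$$
Put $\bar P=\Nm^{-1}(\cO_C)$ and $P=\bar P\cap J$. For a smooth point $p$, the subsheaf $\pi_*F\subset\pi_*(F(p))$ has colength one, so $\Nm(F(p))=\Nm(F)\otimes\cO_C(\pi(p))$. This holds in families, and hence $T_{p_1,p_2}$ is an automorphism of $\bar P$.

The abelian variety $J_C$ acts on $\bar J$ by $h\cdot F=F\otimes\pi^*L_h$, and $\Nm(h\cdot F)=h^n\,\Nm(F)$ by the projection formula. The action map $\bar P\times J_C\to\bar J$ is therefore the base change along $\Nm$ of the isogeny $h\mapsto h^n$, so it is an \'etale $\Gamma$-covering. It follows that $\bar P$ has pure codimension $g$ in $\bar J$, that $P$ is dense in $\bar P$, and that the inclusion of $\bar P$ induces an isomorphism
\begin{equation}\label{eq-stack}
[\bar P/\Gamma]\cong[\bar J/J_C].
\end{equation}
For $x\in\bar P$, the group $\Aut(x)$ is the stabiliser of $x$ in $\Gamma$, or equivalently in $J_C$.

\subsection{Poincar\'e Sheaves}\hfill

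\begin{Thm}[{\cite[\S 1.1, Theorem A, Lemma 6.5]{Ari}}]\label{Thm-Ari}
There is a coherent sheaf $\cP$ on $\bar J\times\bar J$, symmetric in the two factors, with the following properties.
\begin{itemize}
\item[(i)] It is invertible on $J\times\bar J$. If $L=\cO_X(\sum a_ip_i)\in J$, where the $p_i$ are smooth points, then
$$
\cP|_{\{L\}\times\bar J}\cong\bigotimes\nolimits_i\cU_{p_i}^{-a_i}.
$$
\item[(ii)] It is flat over the second factor, and each $\cP|_{\bar J\times\{x\}}$ is maximal Cohen-Macaulay.
\item[(iii)] (Theorem of the square.) If $\mu:J\times\bar J\to\bar J$ is the tensor product, then on $J\times\bar J\times\bar J$
$$
(\mu\times\Id)^*\cP\cong\pr_{13}^*\cP\otimes\pr_{23}^*\cP.
$$
\end{itemize}
\end{Thm}

For the smooth curves $C$ and $\tilde X$ this sheaf is the usual Poincar\'e bundle, written $\mathcal{P}_C$ and $\mathcal{P}_{\tilde X}$.

\begin{Rem}
The sign in (i) is the one fixed in \cite[\S 2.3]{RS}: the Abel-Jacobi map $p\mapsto\mathcal{I}_p\otimes L_0$, with $\deg L_0=1$, pulls $\cP|_{\{L\}\times\bar J}$ back to $L$. Thus $\cP$ is the dual of the sheaf in \cite{Ari}. Property (ii) passes to the dual by \cite[Lemma 2.1]{Ari}, and (iii) does so because the maps in it are flat. With the opposite sign, all our arguments apply with $W$ and $\chi$ replaced by their inverses.
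\end{Rem}

\subsection{Coverings and Components}\label{SS-K}\hfill

Let $K=\Ker(\tilde\pi^\vee:J_C\to J_{\tilde X})$. Taking norms shows that $K\subset\Gamma$. We spell out the two standard interpretations of $K^\vee$, with the conventions of \cite[\S 2.3]{RS}.

The curve $C_K=\Spec_C\bigoplus_{h\in K}L_h$ is a connected \'etale covering $\psi:C_K\to C$ with Galois group $K^\vee$. For $h\in K$, the bundle $\psi^*L_h$ has a nowhere vanishing section $t_h$, and
\begin{equation}\label{eq-deck}
t_h(\kappa^{-1}q)=\kappa(h)\,t_h(q)\qquad(\kappa\in K^\vee,\ q\in C_K).
\end{equation}
As every $\tilde\pi^*L_h$ is trivial, the covering splits over $\tilde X$. So $\tilde\pi=\psi\circ f$ for a surjective map $f:\tilde X\to C_K$, unique up to $K^\vee$.

For $L\in P$, pull the line bundle $\mathcal{P}_{\tilde X}|_{\{\nu^*L\}\times J_{\tilde X}}$ back to $J_C$ along the $K$-invariant map $\tilde\pi^\vee$. The result is trivial, because the dual of $\tilde\pi^\vee$ is the norm. Hence $K$ acts on its line of global sections by a character. We let $P_\kappa$ be the set of $L$ for which this character is $\kappa$. The sets $P_\kappa$ are the connected components of $P$ \cite[Theorem 1.1, Lemmas 2.1 and 4.1]{HP}; their connectedness is used only in \S\ref{SS-Supp}.

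\subsection{Actions of Abelian Varieties}\hfill

The next lemma is an instance of the standard rigidity argument for abelian varieties. A consequence of it, that pullback from $[\bar P/\Gamma]$ to $\bar J$ is injective on Picard groups, is proved differently in \cite[\S 6.2]{RS}.

\begin{Lem}\label{Lem-Rigid}
Let $a:A\times Y\to Y$ be an action of an abelian variety on a scheme of finite type, let $\pr$ denote projection to $Y$, and let $\cF,\cG$ be coherent sheaves on $Y$.
\begin{itemize}
\item[(i)] If $\cF$ and $\cG$ have $A$-equivariant structures, then every morphism $u:\cF\to\cG$ is equivariant. In particular, $\cF$ has at most one equivariant structure.
\item[(ii)] If $\pr^*\cF\cong a^*\cF$, then $\cF$ has an equivariant structure.
\end{itemize}
\end{Lem}
\begin{proof}
Let $B$ be $A$ or $A\times A$, with origin $e$. On $B\times Y$ the K\"unneth formula gives $\pr_*\pr^*\cG=H^0(B,\cO_B)\otimes\cG=\cG$. So every morphism $\pr^*\cF\to\pr^*\cG$ is pulled back from $Y$, and is determined by its restriction to $\{e\}\times Y$.

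(i). Let $\Phi_{\cF}:\pr^*\cF\to a^*\cF$ and $\Phi_{\cG}$ be the equivariant structures. Both $\Phi_{\cG}^{-1}\circ a^*u\circ\Phi_{\cF}$ and $\pr^*u$ restrict to $u$ on $\{e\}\times Y$, so they are equal.

(ii). Compose the given isomorphism with the pullback of an automorphism of $\cF$, so that it becomes the identity on $\{e\}\times Y$. The two sides of the cocycle condition then differ by an automorphism of $\pr^*\cF$ on $A\times A\times Y$ which is the identity over the origin, hence everywhere.
\end{proof}

\section{The Fourier-Mukai Transform}\label{Sec-FM}

\subsection{The Kernel}\hfill

We define the kernel as Groechenig and Shen do. The next proposition is due to them \cite[\S 4.1]{GS}; we include a proof for completeness.

\begin{Prop}\label{Prop-Kernel}
Let $J_C$ act on the second factor of $\bar P\times\bar J$. Then $\cP|_{\bar P\times\bar J}$ has a unique $J_C$-equivariant structure. It is flat over $\bar J$, and each $\cP|_{\bar P\times\{x\}}$ is maximal Cohen-Macaulay on $\bar P$.
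\end{Prop}
\begin{proof}
By the theorem of the square in the second variable, the pullbacks of $\cP$ under the action and under the projection differ by the pullback of the line bundle $(\Id\times\pi^\vee)^*\cP$ on $\bar J\times J_C$. By Lemma \ref{Lem-Rigid}, it suffices that this line bundle be trivial on $\bar P\times J_C$. This follows from the familiar formula
$$
(\Id\times\pi^\vee)^*\cP\cong(\Nm\times\Id)^*\mathcal{P}_C.
$$
To check the formula, take $h\in J_C$ and write $L_h=\cO_C(\sum a_ic_i)$ with $\pi$ \'etale over each $c_i$. Then $\cE|_{\{c_i\}\times\bar J}=\bigoplus_{\pi(p)=c_i}\cU_p$ and $\sum a_i=0$. Theorem \ref{Thm-Ari} (i), for $X$ and for $C$, shows that both sides restrict on $\bar J\times\{h\}$ to $\bigotimes_i\det(\cE|_{\{c_i\}\times\bar J})^{-a_i}$. Both are trivial on $\{\cO_X\}\times J_C$, so they agree by the seesaw principle \cite[\S 5, Corollary 6]{Mum}.

Locally, $\bar P$ is cut out of $\bar J$ by $g$ equations, and it has codimension $g$. These equations form a regular sequence on each maximal Cohen-Macaulay sheaf $\cP|_{\bar J\times\{x\}}$. So the restriction of that sheaf to $\bar P$ is maximal Cohen-Macaulay, and flatness follows from Theorem \ref{Thm-Ari} (ii) and \cite[Corollary to Theorem 22.5]{Mat}.
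\end{proof}

By (\ref{eq-stack}), this equivariant sheaf is a coherent sheaf $\cQ$ on $\bar P\times[\bar P/\Gamma]$. We put
$$
\FM(E)=R\pr_{1*}(\cQ\otimes^L\pr_2^*E).
$$

\begin{Rem}
This is the kernel used in \cite[\S 6.1]{RS}. There the $\Gamma$-equivariant structure on $\cP|_{\bar P\times\bar J}$ is specified by one condition: on $\bar P\times J_C$, where the sheaf becomes a pullback $\pr_1^*M$, it must induce the tautological structure. The restriction to $\Gamma$ of our structure satisfies this condition. Indeed, by Lemma \ref{Lem-Rigid} (i), the tautological $J_C$-equivariant structure is the only one on $\pr_1^*M$.
\end{Rem}

\subsection{The Mirror of an Orbifold Point}\label{SS-Mirror}\hfill

Let $x\in\bar P$ have stabiliser $H$. Then $H$ acts on $\bA_x=\cP|_{\bar P\times\{x\}}$. For $\xi\in H^\vee$, let $\sky_x(\xi)$ be the direct image of $\xi$ under the closed immersion $\mathbf{B}H\to[\bar P/\Gamma]$ given by $x$. The kernel $\cQ$ is flat over the second factor, and direct image along $\bar P\times\mathbf{B}H\to\bar P$ is the exact functor of invariants. Therefore
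$$
\bA_x(\xi):=\FM(\sky_x(\xi))=(\bA_x\otimes\xi)^H.
$$
In other words, $\bA_x(\xi)$ is the summand of $\bA_x$ on which $H$ acts by $\xi^{-1}$, and
\begin{equation}\label{eq-decomp}
\bA_x=\bigoplus_{\xi\in H^\vee}\bA_x(\xi).
\end{equation}
Since $\bA_x$ is maximal Cohen-Macaulay, it and its summands are torsion-free, and their supports are unions of irreducible components of $\bar P$.

\section{Fibrewise Fractional Hecke Eigenproperties}\label{Sec-FHEP}

\subsection{The Line Bundle of a Pair of Points}\label{SS-W}\hfill

Let $p_1,p_2$ be smooth points of $X$ over the same point $c\in C$. Define $\chi=\chi_{p_1,p_2}\in K^\vee$ by $f(p_2)=\chi f(p_1)$, with $f$ as in \S\ref{SS-K}.

Consider the line bundle $W=\cU_{p_1}^{-1}\otimes\cU_{p_2}$ on $\bar J$. A point of its total space is an isomorphism class of pairs $(F,w)$, where $F\in\bar J$ and $w:F|_{p_1}\to F|_{p_2}$ is a linear map. The fibres of $\pi^*L_h$ at $p_1$ and $p_2$ are the same line $L_h|_c$, so we may put
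$$
h\cdot(F,w)=(F\otimes\pi^*L_h,\ w\otimes\Id_{L_h|_c}).
$$
This formula makes sense in families and defines an action of $J_C$ on $W$. Through (\ref{eq-stack}) we also regard $W$ as a line bundle on $[\bar P/\Gamma]$.

The following lemma is the only computation in the proof. Its first assertion, and the passage to the normalisation that proves it, come from \cite[\S 3.4]{RS}.

\begin{Lem}\label{Lem-Char}
If $h\in J_C$ fixes $x\in\bar J$, then $h\in K$, and $h$ acts on $W|_x$ by the scalar $\chi(h)$.
\end{Lem}
\begin{proof}
Let $F$ represent $x$, and choose an isomorphism $\varphi:F\to F\otimes\pi^*L_h$. The quotient of $\nu^*F$ by its torsion is a line bundle on $\tilde X$. On it, $\varphi$ takes the form $v\mapsto v\otimes s$ for a nowhere vanishing section $s$ of $\tilde\pi^*L_h$. Hence $h\in K$, and $s$ is a constant multiple of $f^*t_h$. Taking $\kappa=\chi$ and $q=f(p_2)$ in (\ref{eq-deck}), we get $s(p_1)=\chi(h)s(p_2)$ in $L_h|_c$.

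By definition, $h$ sends $w\in W|_x$ to $\varphi|_{p_2}^{-1}\circ(w\otimes\Id)\circ\varphi|_{p_1}$. As $\nu$ is an isomorphism near $p_1$ and $p_2$, this is the map
\[
v\longmapsto v\otimes s(p_1)\longmapsto w(v)\otimes s(p_1)=\chi(h)\,w(v)\otimes s(p_2)\longmapsto\chi(h)\,w(v).\qedhere
\]
\end{proof}

\begin{Lem}\label{Lem-Comp}
The line bundle $\cO_X(p_1-p_2)$ lies in $P_{\chi^{-1}}$.
\end{Lem}
\begin{proof}
Replacing $X$ by $\tilde X$ changes neither $K$ nor $\chi$. Let $\tilde W$ be the resulting equivariant line bundle on $J_{\tilde X}$. By Theorem \ref{Thm-Ari} (i), it is the restriction of $\mathcal{P}_{\tilde X}$ to $\{\cO_{\tilde X}(p_1-p_2)\}\times J_{\tilde X}$. Choose $w\ne0$ in its fibre at $\cO_{\tilde X}$. Then $\sigma(h)=h\cdot w$ is a nowhere vanishing section of $(\tilde\pi^\vee)^*\tilde W$ on $J_C$. Every $k\in K$ fixes $\cO_{\tilde X}$, so Lemma \ref{Lem-Char} gives $\sigma(k^{-1}h)=\chi(k)^{-1}\sigma(h)$. Thus $K$ acts on $\sigma$ by $\chi^{-1}$.
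\end{proof}

\subsection{Translations and Eigensheaves}\hfill

Write $T=T_{p_1,p_2}$.

\begin{Thm}\label{Thm-Intertwine}
We have $T^*\FM(E)\cong\FM(W\otimes E)$, naturally in $E\in\mathcal{D}([\bar P/\Gamma])$.
\end{Thm}
\begin{proof}
Restrict the theorem of the square to $\{\cO_X(p_1-p_2)\}\times\bar P\times\bar J$. By Theorem \ref{Thm-Ari} (i), we obtain an isomorphism
$$
(T\times\Id)^*\cP\cong\cP\otimes\pr_2^*W\qquad\text{on }\bar P\times\bar J.
$$
Both sides are equivariant sheaves for the action of $J_C$ on the second factor. By Lemma \ref{Lem-Rigid} (i) the isomorphism is equivariant, which means that $(T\times\Id)^*\cQ\cong\cQ\otimes\pr_2^*W$ on $\bar P\times[\bar P/\Gamma]$. Since $T$ is an automorphism,
\[
T^*\FM(E)\cong R\pr_{1*}\big((T\times\Id)^*\cQ\otimes^L\pr_2^*E\big)\cong\FM(W\otimes E).\qedhere
\]
\end{proof}

\begin{Thm}\label{Thm-FHEP}
The character $\chi=\chi_{p_1,p_2}$ is the one for which $\cO_X(p_1-p_2)\in P_{\chi^{-1}}$. For any $x\in\bar P$ with stabiliser $H$, we have $H\subset K$, and there are isomorphisms of torsion-free sheaves
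\begin{itemize}
\item[(i)] $T^*\bA_x\cong\bA_x$;
\item[(ii)] $T^*\bA_x(\xi)\cong\bA_x(\xi\otimes\Res^K_H\chi)$ for all $\xi\in H^\vee$.
\end{itemize}
\end{Thm}
\begin{proof}
The first assertion is Lemma \ref{Lem-Comp}, and the sheaves are torsion-free by \S\ref{SS-Mirror}. By Lemma \ref{Lem-Char}, $H\subset K$ and the restriction of $W$ to $\mathbf{B}H$ is the character $\Res^K_H\chi$. Hence
$$
W\otimes\sky_x(\xi)\cong\sky_x(\xi\otimes\Res^K_H\chi).
$$
Applying $\FM$ and Theorem \ref{Thm-Intertwine} gives (ii). Summing over $\xi$ gives (i), by (\ref{eq-decomp}).
\end{proof}

\subsection{Supports}\label{SS-Supp}\hfill

\begin{Thm}\label{Thm-Supp}
Let $x\in\bar P$ have stabiliser $H$, and let $\xi\in H^\vee$. Then
$$
\Supp\bA_x(\xi)=\bigcup_{\Res^K_H\kappa=\xi}\overline{P_\kappa}.
$$
\end{Thm}
\begin{proof}
Fix $\kappa\in K^\vee$. On the connected variety $P_\kappa$ the sheaf $\bA_x$ is a line bundle, so $H$ acts on it by a single character, which we may compute at any point. Choose $c\in C$ with no singular point of $X$ above it. As $f$ is surjective, there are $p_1,p_2$ over $c$ with $\chi_{p_1,p_2}=\kappa^{-1}$. By Lemma \ref{Lem-Comp}, $L=\cO_X(p_1-p_2)$ lies in $P_\kappa$. The isomorphism $\cP|_{\{L\}\times\bar J}\cong W$ is equivariant by Lemma \ref{Lem-Rigid} (i). So by Lemma \ref{Lem-Char}, $H$ acts on $\bA_x|_L\cong W|_x$ by $\Res^K_H\kappa^{-1}$.

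It follows that $\bA_x(\xi)|_{P_\kappa}$ is a line bundle if $\Res^K_H\kappa=\xi$, and zero otherwise. This determines the support, because the support is a union of irreducible components of $\bar P$ and $P$ is dense.
\end{proof}

\begin{thebibliography}{FHHO24}

\bibitem[AIK77]{AIK}
A.~B. Altman, A.~Iarrobino, and S.~L. Kleiman.
\newblock Irreducibility of the compactified {J}acobian.
\newblock In {\em Real and complex singularities (Oslo, 1976)}, pages 1--12. Sijthoff and Noordhoff, 1977.

\bibitem[Ari13]{Ari}
D.~Arinkin.
\newblock Autoduality of compactified {J}acobians for curves with plane singularities.
\newblock {\em J. Algebraic Geom.}, 22(2):363--388, 2013.

\bibitem[BNR89]{BNR}
A.~Beauville, M.~S. Narasimhan, and S.~Ramanan.
\newblock Spectral curves and the generalised theta divisor.
\newblock {\em J. Reine Angew. Math.}, 398:169--179, 1989.

\bibitem[DP12]{DP}
R.~Donagi and T.~Pantev.
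\newblock Langlands duality for {H}itchin systems.
\newblock {\em Invent. Math.}, 189(3):653--735, 2012.

\bibitem[FHHO24]{FHHO}
E.~Franco, R.~Hanson, J.~Horn, and A.~Oliveira.
\newblock Fourier-{M}ukai transforms and normalisation of nodal curves.
\newblock arXiv:2405.11860, 2024.

\bibitem[FHR22]{FHR}
E.~Franco, R.~Hanson, and J.~Ruano.
\newblock Fourier-{M}ukai transform for fine compactified {P}rym varieties.
\newblock arXiv:2206.12349, 2022.

\bibitem[FW08]{FW}
E.~Frenkel and E.~Witten.
\newblock Geometric endoscopy and mirror symmetry.
\newblock {\em Commun. Number Theory Phys.}, 2(1):113--283, 2008.

\bibitem[GS22]{GS}
M.~Groechenig and S.~Shen.
\newblock Complex {$K$}-theory of moduli spaces of {H}iggs bundles.
\newblock arXiv:2212.10695, 2022.

\bibitem[HP12]{HP}
T.~Hausel and C.~Pauly.
\newblock Prym varieties of spectral covers.
\newblock {\em Geom. Topol.}, 16(3):1609--1638, 2012.

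\bibitem[HT03]{HT}
T.~Hausel and M.~Thaddeus.
\newblock Mirror symmetry, {L}anglands duality, and the {H}itchin system.
\newblock {\em Invent. Math.}, 153(1):197--229, 2003.

\bibitem[Lar26]{Lar}
A.~Larsen.
\newblock Fourier duality on compactified {P}rym fibrations.
\newblock arXiv:2609.31604, 2026.

\bibitem[Mat86]{Mat}
H.~Matsumura.
\newblock {\em Commutative ring theory}.
\newblock Cambridge University Press, 1986.

\bibitem[Muk81]{Muk}
S.~Mukai.
\newblock Duality between {$D(X)$} and {$D(\hat X)$} with its application to {P}icard sheaves.
\newblock {\em Nagoya Math. J.}, 81:153--175, 1981.

\bibitem[Mum08]{Mum}
D.~Mumford.
\newblock {\em Abelian varieties}.
\newblock Hindustan Book Agency, 2008. Corrected reprint of the second edition.

\bibitem[RS22]{RS}
Y.~Ruan and C.~Shu.
\newblock Mirror of orbifold singularities in the {H}itchin fibration: the case $(\SL_n,\PGL_n)$.
\newblock arXiv:2210.04430, 2022.

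\bibitem[Tod26]{Tod}
Y.~Toda.
\newblock A proof of {D}olbeault geometric {L}anglands for $\GL_2$ with reduced spectral curves.
\newblock arXiv:2602.09359, 2026.

\bibitem[Wen26]{Wen}
X.~Wen.
\newblock Multiplicativity of the perverse filtration in the $\SL_n$ case.
\newblock arXiv:2610.03096, 2026.

\end{thebibliography}
\end{document}
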